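\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\nm}[1]{\left\Vert #1\right\Vert_{2}}

\begin{document}
\title[Stability of the second order HUP by two squares]{Sharp stability of the second order Heisenberg Uncertainty Principle: a proof by two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the sharp stability estimate of Do, Lam and Lu for the second order Heisenberg Uncertainty Principle, including the value of the best constant and its attainment. The estimate follows by completing one square for the spherical mean of a function and another for the remainder. The only inequality we quote is the Poincar\'e inequality on the sphere. The argument involves no expansion in spherical harmonics or orthogonal polynomials, no earlier stability theorem and no hypergeometric functions.
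\end{abstract}
\maketitle

\section{Introduction}

A stability estimate bounds the deficit in a sharp inequality from below by a distance to the optimizers. For the Sobolev inequality, such an estimate was asked for by Brezis and Lieb \cite{BL85} and found by Bianchi and Egnell \cite{BE91}. For the Heisenberg Uncertainty Principle (HUP)
\[
\nm{\nabla u}\nm{|x|u}\geq\frac N2\nm{u}^2,
\]
stability is due to McCurdy and Venkatraman \cite{MV21}. Fathi \cite{F21} obtained explicit constants, and Cazacu, Flynn, Lam and Lu \cite{CFLL24} the optimal ones.

This note concerns the second order HUP. Functions of $x\in\R^N$ are real valued, and $N\geq2$ (for $N=1$ see Remark \ref{R1}). Let $X=X(\R^N)$ denote the completion of $C_0^\infty(\R^N)$ for the norm $(\nm{\Delta u}^2+\nm{|x|\nabla u}^2)^{1/2}$. In connection with a problem of Maz'ya on vector fields, Cazacu, Flynn and Lam \cite{CFL22} proved that
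\begin{equation}\label{SHUP}
\delta_1(u):=\nm{\Delta u}\nm{|x|\nabla u}-\frac{N+2}{2}\nm{\nabla u}^2\geq0,\qquad u\in X,
\end{equation}
with equality on
\[
E_{SHUP}:=\{\alpha e^{-\beta|x|^2}:\alpha\in\R,\ \beta>0\}.
\]
Shorter proofs appeared in \cite{CFL23,DN23}. The field $\mathbf U=\nabla u$ satisfies $\nm{\nabla\mathbf U}=\nm{\Delta u}$, so \eqref{SHUP} and the estimates below are also statements about curl-free fields.

Duong and Nguyen \cite{DN25} gave the first stability estimate for \eqref{SHUP}, with a constant that is not optimal. The sharp form is the main theorem of Do, Lam and Lu \cite{DLL}. To state it, put
\[
C(N,k):=\inf_u\frac{\int_{\R^{N+2k}}\left(|\Delta u|^2+|x|^2|\nabla u|^2-2k|u|^2\right)dx}{\int_{\R^{N+2k}}|\nabla u|^2dx}-(N+2),
\]
where $u$ runs over the nonzero radial functions in $X(\R^{N+2k})$, and let $C(N):=\inf_{k\geq1}C(N,k)$.

\begin{theorem}\label{T1}
Every $u\in X$ satisfies
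\begin{equation}\label{main}
\delta_1(u)\geq\frac{C(N)}{2}\inf_{u^*\in E_{SHUP}}\nm{\nabla(u-u^*)}^2.
\end{equation}
The constant is sharp, and equality holds for a function for which both sides are positive.
\end{theorem}

The attainment is due to Huang and Ye \cite{HY25}. They also showed that the lower bounds for $C(N,k)$ found in \cite{DLL} are exact:

\begin{theorem}\label{T2}
For $k\geq1$ one has $C(N,k)=\sqrt{(N+2k)^2-8k}-N$. In particular,
\[
C(N)=C(N,1)=\sqrt{N^2+4N-4}-N.
\]
\end{theorem}

Our purpose is to give a simpler proof of these results. We know of two earlier routes. In \cite{DLL}, the function is expanded in spherical harmonics and its $k$-th coefficient is lifted to $\R^{N+2k}$, where a square is completed. The radial mode is carried to $\R^{N+2}$ by a Fourier identity and estimated by the stability theorem for the first order HUP. Attainment is then derived in \cite{HY25} from Kummer functions and their asymptotics. The second route is due to Do, Lam, Lu and Nguyen \cite{DLLNb}, who observed that the Fourier transform turns \eqref{SHUP} into a first order Caffarelli--Kohn--Nirenberg inequality. This reduction takes a few lines, but it rests on the sharp stability of that inequality, which is proved in \cite{DLLNa} by spherical harmonics and generalized Laguerre expansions.

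As in \cite{DLL}, scaling reduces Theorem \ref{T1} to an estimate for the quadratic form
\[
\delta_2(u):=\nm{\Delta u}^2+\nm{|x|\nabla u}^2-(N+2)\nm{\nabla u}^2\geq2\delta_1(u).
\]
We write $G(x):=e^{-|x|^2/2}$.

\begin{theorem}\label{T3}
Every $u\in X$ satisfies
\begin{equation}\label{lin}
\delta_2(u)\geq C(N)\inf_{c\in\R}\nm{\nabla(u-cG)}^2.
\end{equation}
The constant is sharp: there is an odd $U\in X\setminus\{0\}$ with $\delta_2(U)=C(N)\nm{\nabla U}^2$.
\end{theorem}

Here is the idea of the proof. Let $\gamma:=\frac12(\sqrt{N^2+4N-4}-N)$, so that
\begin{equation}\label{gamma}
\gamma(N+\gamma)=N-1,\qquad 0<\gamma<1.
\end{equation}
With $\nabla_\sigma$ denoting the gradient in $\sigma=x/|x|$, expanding a square in $\R^N$ gives
\begin{equation}\label{key}
\begin{split}
\delta_2(u)-2\gamma\nm{\nabla u}^2
={}&\nm{\Delta u+x\cdot\nabla u+(N+\gamma)u}^2\\
&+\left(\nm{\nabla_\sigma u}^2-(N-1)\nm{u}^2\right).
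\end{split}
\end{equation}
If $u$ has zero spherical means, the bracket is the deficit of the Poincar\'e inequality on the sphere, integrated in the radius. This proves \eqref{lin} for all such $u$ at once and shows where to look for equality. For radial $u$, we subtract the multiple of $G$ that makes $u'$ vanish at the radius $\sqrt{(N+1)/2}$. A second square then gives the constant $2>2\gamma$.

Several ingredients have precedents. The square of $\Delta u+x\cdot\nabla u+Nu$ underlies the proofs of \eqref{SHUP} in \cite{CFL23,DN23}, and the square with a free parameter is used, one mode at a time, in \cite{DLL,HY25}. Functions orthogonal to the radial ones are treated separately in \cite{DN25,DN26}, with constants that are not sharp. The Fourier profile of our extremal function appears in \cite{DLLNb}. Fixing the free constant by a value at one point, rather than by orthogonal projection, is a classical device for one dimensional Poincar\'e inequalities; compare Brascamp and Lieb \cite{BL76}. Our contribution is to use \eqref{key} before any expansion and to pair it with the radial identity \eqref{rad}. The series, the changes of dimension and the auxiliary stability theorems then become unnecessary. The spaces $\R^{N+2k}$ occur below only to check that the constant $C(N)$, as defined in \cite{DLL}, equals $2\gamma$.

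Section 2 contains the two squares. The three theorems are proved in Section 3.

\section{Preliminaries and two identities}

\subsection{Some standard facts}

For $u\in C_0^\infty(\R^n)$, integration by parts gives
\begin{equation}\label{ibp}
\begin{gathered}
\int u\,\Delta u\,dx=-\nm{\nabla u}^2,\qquad
\int u\,(x\cdot\nabla u)\,dx=-\frac n2\nm{u}^2,\\
\int\Delta u\,(x\cdot\nabla u)\,dx=\frac{n-2}{2}\nm{\nabla u}^2.
\end{gathered}
\end{equation}
The second formula implies $\nm u\leq\frac2n\nm{|x|\nabla u}$. Thus the norm of $X$ is equivalent to $\Vert u\Vert_{H^2}+\nm{|x|\nabla u}$, and
\[
X(\R^n)=\{u\in H^2(\R^n):|x|\nabla u\in L^2(\R^n)\}.
\]
Indeed, a function in the latter space is approximated by multiplying it by a cutoff $\chi(x/R)$ and mollifying, since $|x||\nabla(\chi(x/R))|$ is bounded uniformly in $R$. Both steps can be chosen to preserve radial symmetry.

In polar coordinates $x=r\sigma$ we have
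\begin{equation}\label{polar}
|x|^2|\nabla u|^2=|x\cdot\nabla u|^2+|\nabla_\sigma u|^2.
\end{equation}
The Poincar\'e inequality on the sphere (see, e.g., \cite[Chapter II]{Cha84}) states that, for smooth $f$,
\begin{equation}\label{P}
\int_{\Sp^{N-1}}|\nabla_\sigma f|^2d\sigma\geq(N-1)\int_{\Sp^{N-1}}f^2d\sigma
\qquad\text{if }\int_{\Sp^{N-1}}f\,d\sigma=0,
\end{equation}
with equality for $f(\sigma)=\sigma_1$.

\subsection{The first square}

For $s\in\R$, let $L_s:=\Delta+x\cdot\nabla+n+s$ on $\R^n$.

\begin{lemma}\label{L1}
For $u\in X(\R^n)$,
\begin{equation}\label{sq}
\begin{split}
\nm{\Delta u}^2+\nm{|x|\nabla u}^2&-(n+2+2s)\nm{\nabla u}^2\\
&=\nm{L_su}^2+\nm{\nabla_\sigma u}^2-s(n+s)\nm u^2.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By density we may take $u\in C_0^\infty(\R^n)$. With $a=n+s$, the formulas \eqref{ibp} give
\[
\nm{L_su}^2=\nm{\Delta u}^2+\nm{x\cdot\nabla u}^2+(n-2-2a)\nm{\nabla u}^2+a(a-n)\nm u^2.
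\]
Now use \eqref{polar}.
\end{proof}

By \eqref{gamma}, the case $n=N$, $s=\gamma$ is \eqref{key}. For the cases of equality we need functions annihilated by $L_s$. We write $\widehat u(\xi)=\int u(x)e^{-ix\cdot\xi}dx$.

\begin{lemma}\label{L2}
Let $\widehat u=h(\xi)e^{-|\xi|^2/2}$, where $h$ is smooth on $\R^n\setminus\{0\}$ and homogeneous of degree $s>-n/2$. Then $u\in H^2$, $L_su=0$ and $x\cdot\nabla u\in L^2$.
\end{lemma}

\begin{proof}
Since $s>-n/2$, we have $h\in L^2_{\rm loc}$ and $u\in H^2$. Euler's relation $\xi\cdot\nabla h=sh$ holds in the sense of distributions on $\R^n$, so
\[
\widehat{L_su}=(s-|\xi|^2-\xi\cdot\nabla)\widehat u=(sh-\xi\cdot\nabla h)e^{-|\xi|^2/2}=0.
\]
Hence also $x\cdot\nabla u=-\Delta u-(n+s)u\in L^2$.
\end{proof}

\subsection{The second square}

Let $\rho:=\sqrt{(N+1)/2}$ and
\[
b(r):=r-\frac Nr-\frac1{r-\rho}.
\]

\begin{lemma}\label{L3}
If $v=v(r)$ is a radial Schwartz function on $\R^N$ with $v'(\rho)=0$, then
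\begin{equation}\label{rad}
\delta_2(v)-2\nm{\nabla v}^2=\nm{\Delta v+bv'}^2+2\rho\int_{\R^N}\frac{|\nabla v|^2}{|x|}dx\geq0.
\end{equation}
\end{lemma}

\begin{proof}
Since $N+1=2\rho^2$,
\[
b^2-b'+\frac{N-1}{r}b=r^2-N-2+\frac{N+1-2r^2}{r(r-\rho)}=r^2-N-4-\frac{2\rho}{r}.
\]
Together with $\Delta v=v''+\frac{N-1}{r}v'$, this gives
\[
(\Delta v+bv')^2=(\Delta v)^2+\Big(r^2-N-4-\frac{2\rho}{r}\Big)(v')^2+r^{1-N}\big(r^{N-1}b\,(v')^2\big)'.
\]
As $v'(0)=v'(\rho)=0$, the function $r^{N-1}b\,(v')^2$ is smooth on $[0,\infty)$ and vanishes at $0$ and at infinity. So the last term has integral zero over $\R^N$, and \eqref{rad} follows.
\end{proof}

\section{Sharp stability: Proofs of Theorem \ref{T2}, Theorem \ref{T3} and Theorem \ref{T1}}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $n=N+2k$. The number $n^2-8k=N^2+4k(N+k-2)$ is positive and increases with $k\geq1$. Put $s=\frac12(\sqrt{n^2-8k}-n)$, so that $s>-n/2$ and $s(n+s)=-2k$. For radial $u\in X(\R^n)$, identity \eqref{sq} reads
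\[
\nm{\Delta u}^2+\nm{|x|\nabla u}^2-2k\nm u^2=\big(\sqrt{n^2-8k}+2\big)\nm{\nabla u}^2+\nm{L_su}^2.
\]
Lemma \ref{L2} with $h=|\xi|^s$ provides a nonzero radial $u\in X(\R^n)$ for which the last term vanishes. Thus $C(N,k)=\sqrt{n^2-8k}-N$, and $C(N)=C(N,1)=2\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Both sides of \eqref{lin} are continuous on $X$, so let $u\in C_0^\infty(\R^N)$. Let $\bar u(x)=\int_{O(N)}u(Rx)\,dR$ be its spherical mean, where $dR$ is the Haar probability measure. Set
\[
c:=\frac{\bar u'(\rho)}{G'(\rho)},\qquad v:=\bar u-cG,\qquad w:=u-\bar u.
\]
Then $u-cG=v+w$. The function $v$ is radial with $v'(\rho)=0$, and $w$ has mean zero on each sphere centered at the origin. Lemma \ref{L3} for $v$, and \eqref{key} with \eqref{P} for $w$, give
\[
\delta_2(v)\geq2\nm{\nabla v}^2,\qquad\delta_2(w)\geq2\gamma\nm{\nabla w}^2.
\]

Let $B$ be the bilinear form of $\delta_2$ or of $\nm{\nabla\,\cdot\,}^2$. By rotation invariance, $B(v,w)=B(v,w\circ R)$ for all $R\in O(N)$, and averaging over $R$ gives $B(v,w)=0$. Also, \eqref{sq} with $s=0$ says that $\delta_2(u)=\nm{L_0u}^2+\nm{\nabla_\sigma u}^2$. Since $G$ is radial and $L_0G=\operatorname{div}(\nabla G+xG)=0$, subtracting $cG$ does not change $\delta_2$. As $\gamma<1$, we conclude that
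\[
\delta_2(u)=\delta_2(v)+\delta_2(w)\geq2\gamma\left(\nm{\nabla v}^2+\nm{\nabla w}^2\right)=2\gamma\nm{\nabla(u-cG)}^2.
\]
This proves \eqref{lin}.

For sharpness, define $U$ by
\[
\widehat U(\xi)=i\xi_1|\xi|^{\gamma-1}e^{-|\xi|^2/2}.
\]
By Lemma \ref{L2}, $U\in H^2$, $x\cdot\nabla U\in L^2$ and $L_\gamma U=0$. Moreover $U=\partial_1\Phi=\Phi'(r)\sigma_1$, where $\Phi$ is the smooth real radial function with $\widehat\Phi=|\xi|^{\gamma-1}e^{-|\xi|^2/2}$. Hence $U$ is odd and gives equality in \eqref{P} on each sphere, so $\nm{\nabla_\sigma U}^2=(N-1)\nm U^2<\infty$. By \eqref{polar}, $U\in X$. Both terms on the right of \eqref{key} vanish for $U$, so
\begin{equation}\label{eq}
\delta_2(U)=2\gamma\nm{\nabla U}^2>0.
\end{equation}
Finally, every $u^*\in E_{SHUP}$ is even, so $\int\nabla U\cdot\nabla u^*dx=0$. For $u=U$, the infima in \eqref{main} and \eqref{lin} are therefore both equal to $\nm{\nabla U}^2$. In particular, equality holds in \eqref{lin}.
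\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $u\in X\setminus\{0\}$ and $u_\lambda(x):=\lambda^{N/2-1}u(\lambda x)$. This dilation preserves $\nm{\nabla\,\cdot\,}$ and maps $E_{SHUP}$ onto itself. It multiplies $\nm{\Delta u}$ by $\lambda$ and $\nm{|x|\nabla u}$ by $\lambda^{-1}$. Choose $\lambda>0$ so that these two norms become equal. Then, by \eqref{lin},
\[
2\delta_1(u)=\delta_2(u_\lambda)\geq2\gamma\inf_{c}\nm{\nabla(u_\lambda-cG)}^2\geq2\gamma\inf_{u^*\in E_{SHUP}}\nm{\nabla(u-u^*)}^2,
\]
which is \eqref{main}. For the function $U$ above, \eqref{main} and \eqref{eq} give
\[
\gamma\nm{\nabla U}^2\leq\delta_1(U)\leq\tfrac12\delta_2(U)=\gamma\nm{\nabla U}^2.
\]
So equality holds in \eqref{main} for $U$, and both sides are positive.
\end{proof}

\begin{remark}\label{R1}
The proofs also apply when $N=1$, with $\gamma=0$, $\nabla_\sigma=0$, and ``radial'' meaning even. The function $\Phi$ is then not needed, since $U$ is real and odd by its definition. In this case the sharp constant is $C(1)=0$.
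\end{remark}

\end{document}
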